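\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\DeclareMathOperator{\link}{Lk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\G}{\mathcal G}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\CFS}{\mathcal{CFS}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Restate}[2]{\medskip\par\noindent{\bf #1} {\it #2}\par\medskip}

\begin{document}

\title{Short proofs of two global properties of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrstock, Falgas-Ravry, Hagen and Susse found the sharp threshold for the
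random graph $\G(n,p)$ to be an augmented suspension ($\AS$), and located the
threshold for it to be constructed from squares ($\CFS$) up to logarithmic
factors. We give short, self-contained proofs of both theorems, with slightly
better bounds in the second. A single estimate gives $\AS$ at all densities
above its threshold. For $\CFS$, a maximal matching and a union bound take the
place of the exploration processes used in earlier work.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns two graph properties, $\AS$ and $\CFS$, which control the
large-scale geometry of right-angled Coxeter groups. The main theorems of
Behrstock--Falgas-Ravry--Hagen--Susse~\cite{BFHS} describe when a random graph
has them. We reprove those theorems in full, using only the inequalities of
Markov, Chebyshev and Chernoff.

\subsection*{Random graphs}
We write $\Gamma\in\G(n,p)$ for the Erd\H{o}s--R\'enyi graph on
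$\{1,\dots,n\}$, whose edges are present independently with probability
$p=p(n)$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its
probability tends to $1$ as $n\to\infty$. Complete graphs have neither of our
two properties, so the positive results assume $(1-p)n^2\to\infty$, which is
the condition for $\Gamma$ to be a.a.s.\ incomplete.

\subsection*{$\AS$ graphs}
Roughly speaking, a graph is in $\AS$ if it has a non-adjacent pair whose
common neighborhood is large enough that every vertex outside it is adjacent to
both ends of a non-edge inside it. The first theorem of~\cite{BFHS} is the
following.

\Restate{Theorems~\ref{thm:as_upper} and~\ref{thm:as_lower} (Sharp threshold
for $\AS$).}{Fix $\epsilon>0$ and let $\Gamma\in\G(n,p)$. If
$p\ge(1+\epsilon)(\log n/n)^{1/3}$ and $(1-p)n^2\to\infty$, then a.a.s.\
$\Gamma\in\AS$. If $p\le(1-\epsilon)(\log n/n)^{1/3}$, then a.a.s.\
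$\Gamma\notin\AS$.}

The original proof of the first assertion uses different arguments in three
ranges of $p$, supported by uniform estimates for common neighborhoods and for
the clique number. We instead estimate one number, the probability that the
common neighborhood of three given vertices is a clique, and then average over
non-edges. For the second assertion we keep the idea of~\cite{BFHS}, which is to
find a vertex with no neighbor in the common neighborhood of a given pair.

\subsection*{$\CFS$ graphs}
A graph is in $\CFS$ if, apart from vertices adjacent to everything, it is
covered by a family of induced squares which is connected through shared
diagonals. The notion originates, for triangle-free graphs, with
Dani--Thomas~\cite{DT}. The second theorem of~\cite{BFHS} says that $\CFS$
a.a.s.\ holds if $p\ge5\sqrt{\log n/n}$ and $(1-p)n^2\to\infty$, and a.a.s.\
fails if $p\le1/(\sqrt n\log n)$. Both statements are contained in the next
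result.

\Restate{Theorems~\ref{thm:cfs_upper} and~\ref{thm:cfs_lower}.}{Let
$\Gamma\in\G(n,p)$. If $p\ge3\sqrt{\log n/n}$ and $(1-p)n^2\to\infty$, then
a.a.s.\ $\Gamma\in\CFS$. If $p\le1/(10\sqrt{n\log n})$, then a.a.s.\
$\Gamma\notin\CFS$.}

Sharper results are known, with much longer proofs.
Behrstock--Falgas-Ravry--Susse~\cite{BFS} used branching processes and vertex
sprinkling to show that the threshold is $\sqrt{\sqrt6-2}/\sqrt n$, and
Behrstock--\c{C}i\c{c}eksiz--Falgas-Ravry~\cite{BCF} found the connectivity
threshold of the square graph. We do not recover either of these results.

The existence proofs in~\cite{BFHS,BFS} grow a family of squares step by step,
and must control the process and the edges it has revealed. In~\cite{BFHS} the
process yields linearly many disjoint diagonals, to which the remaining vertices
are attached, and a further argument handles some exceptional vertices. We also
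attach vertices to disjoint diagonals, but we find the diagonals with no process
at all: we take a \emph{maximal} disjoint family. Maximality forces each of its
pairs to have very few common neighbors outside the family, and a union bound
shows that no small family behaves this way. A deterministic criterion
(Lemma~\ref{lem:cover}) makes exceptional vertices irrelevant, and also gives
$\AS\subseteq\CFS$ at once.

Our proof of the negative statement combines two known ingredients. The first
is the observation from~\cite{BFHS} that a connected family of squares can be
built by adding vertices with two earlier neighbors each. The second is the
count of dense subgraphs that Feige--Krivelevich--Reichman~\cite{FKR} used for
bootstrap percolation. We include proofs of both.

\subsection*{Applications to geometric group theory}
As in~\cite{BFHS}, it follows that a random right-angled Coxeter group has
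quadratic divergence and is thick of order $1$ over a wide range of densities
(Corollary~\ref{cor:racg}). The passage from graphs to groups is quoted from the
literature, and the four theorems above do not depend on it.

\subsection*{Organization of the paper}
Section~\ref{sec:def} defines the two properties and proves the covering
criterion. Section~\ref{sec:racg} records the application to Coxeter groups.
Sections~\ref{sec:as} and~\ref{sec:cfs} treat $\AS$ and $\CFS$, respectively.

\section{Definitions}\label{sec:def}

\begin{conv}
Graphs are finite and simple, and $V$ denotes the vertex set of $\Gamma$. A
\emph{non-edge} is a set of two distinct non-adjacent vertices. A \emph{clique}
is a set of vertices, possibly empty, containing no non-edge. The \emph{link}
$\link(S)$ of $S\subseteq V$ is the set of vertices adjacent to every vertex of
$S$; it is disjoint from $S$. The \emph{join} $A\star B$ is the disjoint union
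of the graphs $A$ and $B$, with all edges between them added. For a family $F$
of pairs of vertices, $\supp F$ denotes their union. Logarithms are natural,
$q=1-p$, and $n$ is always sufficiently large.
\end{conv}

\begin{defn}[$\CFS$]
The \emph{square graph} $\square(\Gamma)$ has a vertex for each induced
$4$--cycle of $\Gamma$, two cycles being adjacent when they have a diagonal in
common. We say $\Gamma\in\CFS$ if $\Gamma=\Gamma'\star K$, with $K$ a clique and
$\Gamma'$ non-empty, and the cycles in some component of $\square(\Gamma')$
cover the vertices of $\Gamma'$.
\end{defn}

Following~\cite{BFS}, we work with the diagonals themselves. Let $D(\Gamma)$ be
the graph whose vertices are the non-edges of $\Gamma$, with $f$ adjacent to $g$
when $g\subseteq\link(f)$. This relation is symmetric: it says that $f$ and $g$
are the diagonals of an induced $4$--cycle. Thus $\square(\Gamma)$ is the line
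graph of $D(\Gamma)$. Call a vertex of $\Gamma$ \emph{universal} if it is
adjacent to all the others. Such a vertex lies in no non-edge, so
$\Gamma\in\CFS$ means precisely that $D(\Gamma)$ has a component $F$ for which
\begin{equation}\label{eq:cfs}
|F|\ge2\quad\text{and every vertex outside $\supp F$ is universal.}
\end{equation}

\begin{defn}[Augmented suspension]
We say $\Gamma\in\AS$ if there are a non-edge $f$ and a set
$A\subseteq\link(f)$ such that $A$ is not a clique, and $A\cap\link(\{v\})$ is
not a clique for any $v\notin A\cup f$.
\end{defn}

These conditions survive when $A$ is enlarged to $\link(f)$. Call a non-edge $f$
\emph{good} if
\[
\link(f\cup\{v\})\text{ is not a clique for any }v\notin\link(f),
\]
and \emph{bad} otherwise. For $v\in f$ the condition says that $\link(f)$ is not
a clique. Hence $\Gamma\in\AS$ if and only if $\Gamma$ has a good non-edge.

\begin{lem}[Covering criterion]\label{lem:cover}
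A graph $\Gamma$ is in $\CFS$ if and only if $D(\Gamma)$ has a component $F$
with $\bigcup_{f\in F}\link(f)=V$. In particular, $\AS\subseteq\CFS$.
\end{lem}

\begin{proof}
Suppose $F$ satisfies~\eqref{eq:cfs}. Each $f\in F$ is contained in the link of
a neighbor of $f$ in $F$, and a universal vertex is in the link of every
non-edge. So the links cover $V$.

Conversely, suppose the links cover $V$. Then $|F|\ge2$, because $\link(f)$
misses $f$. Let $v\notin\supp F$. If $v\in\link(f)$ with $f\in F$, then $v$ is
adjacent to every other vertex of $\link(f)$, since any non-edge inside
$\link(f)$ belongs to $F$. In particular $v\in\link(g)$ for each neighbor $g$ of
$f$ in $D(\Gamma)$. As $F$ is connected and $v$ lies in one of its links, $v$
lies in all of them. It is therefore adjacent to every other vertex of each
link, so it is universal.

Finally, let $f$ be a good non-edge and $F$ its component. For each
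$v\notin\link(f)$ there is a non-edge $g\subseteq\link(f\cup\{v\})$. Then
$g\in F$ and $v\in\link(g)$, so the links cover $V$.
\end{proof}

\section{Geometry of right-angled Coxeter groups}\label{sec:racg}

The right-angled Coxeter group $W_\Gamma$ is generated by $V$, subject to
$v^2=1$ for each vertex $v$ and $uv=vu$ for each edge $\{u,v\}$. The following
deterministic fact is derived in~\cite{BFHS} from~\cite{BHS} and~\cite{BD},
where thickness and divergence are defined; see also~\cite{DT,Lev}.

\begin{prop}\label{prop:racg}
If $\Gamma\in\CFS$ is not a join of two non-empty graphs, then $W_\Gamma$ is
thick of order exactly $1$ and has quadratic divergence.
\end{prop}

\begin{cor}\label{cor:racg}
Fix $\epsilon>0$, and let $\Gamma\in\G(n,p)$ with
$3\sqrt{\log n/n}\le p\le1-(1+\epsilon)\log n/n$. Then a.a.s.\ $W_\Gamma$ is
thick of order exactly $1$ and has quadratic divergence.
\end{cor}

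\begin{proof}
By Theorem~\ref{thm:cfs_upper}, a.a.s.\ $\Gamma\in\CFS$. The complement of
$\Gamma$ has density at least $(1+\epsilon)\log n/n$, so it is a.a.s.\
connected~\cite{ER}, and then $\Gamma$ is not a join of two non-empty graphs.
Apply Proposition~\ref{prop:racg}.
\end{proof}

\section{Genericity of $\AS$}\label{sec:as}

We need Chernoff's inequalities in the following form.

\begin{lem}[Chernoff bounds]\label{lem:chernoff}
Let $X$ be a binomial random variable with mean $\mu$.
\begin{enumerate}[(i)]
\item For each $\eta>0$ there is $\delta>0$, depending only on $\eta$, such that
$\Pb(X\le\delta\mu)\le e^{-(1-\eta)\mu}$.
\item If $0<\epsilon\le1$ and $\nu\ge\mu$, then
$\Pb(X\ge(1+\epsilon)\nu)\le e^{-\epsilon^2\nu/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Markov's inequality to $t^X$, whose mean is at most $e^{(t-1)\mu}$. Taking
$t=\delta<1$ gives the bound $e^{-(1-\delta+\delta\log\delta)\mu}$, and (i)
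follows for small $\delta$. For (ii), take $t=1+\epsilon$ and use
$(1+\epsilon)\log(1+\epsilon)-\epsilon\ge\epsilon^2/3$.
\end{proof}

\begin{thm}[Genericity of $\AS$]\label{thm:as_upper}
Fix $\epsilon>0$. If $p\ge(1+\epsilon)(\log n/n)^{1/3}$ and
$(1-p)n^2\to\infty$, then $\Gamma\in\G(n,p)$ is a.a.s.\ in $\AS$.
\end{thm}

\begin{proof}
Let $\pi$ be the probability that the link $T$ of three given vertices is a
clique. This event is independent of the edges among the three vertices. The
size of $T$ is binomial with mean $\mu=(n-3)p^3\ge(1+3\epsilon)\log n$, so
Lemma~\ref{lem:chernoff}(i) gives a constant $\delta>0$ with
$\Pb(|T|\le\delta\mu)\le n^{-1-\epsilon}$. Given $T$, the probability that it is
a clique is $p^{\binom{|T|}2}\le e^{-q\binom{|T|}2}$. Hence
\[
\pi\le n^{-1-\epsilon}+e^{-cx},\qquad\text{where }c=\delta^2/3\text{ and }x=q\mu^2.
\]

Condition on a given pair $f$ being a non-edge. The probability that $\link(f)$
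is a clique is at most $\pi$, since $\link(f)$ contains the link of a triple.
For each $v\notin f$, the probability that $v\notin\link(f)$ and
$\link(f\cup\{v\})$ is a clique is $(1-p^2)\pi\le2q\pi$. So $f$ is bad with
probability at most
\[
(1+2nq)\pi\le3n^{-\epsilon}+(1+2nq)e^{-cx}=o(1).
\]
Indeed, $x\ge\frac12(\log n)^2$ when $p\le\frac12$, while for $p>\frac12$ we
have $x\ge qn^2/100$, which tends to infinity and exceeds $2nq$.

The expected number of bad non-edges is thus $o(q\binom n2)$, and by Markov's
inequality there are a.a.s.\ fewer than $\frac q2\binom n2$ of them. The total
number of non-edges is binomial with mean $q\binom n2\to\infty$, so by
Chebyshev's inequality it a.a.s.\ exceeds $\frac q2\binom n2$. Therefore
a.a.s.\ some non-edge is good.
\end{proof}

\begin{thm}\label{thm:as_lower}
Fix $\epsilon\in(0,1)$. If $p\le(1-\epsilon)(\log n/n)^{1/3}$, then
$\Gamma\in\G(n,p)$ is a.a.s.\ not in $\AS$.
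\end{thm}

\begin{proof}
Put $p_0=(1-\epsilon)(\log n/n)^{1/3}$ and $\ell=(1+\epsilon)np_0^2$. Fix a pair
$f$ and reveal the edges meeting it. By Lemma~\ref{lem:chernoff}(ii),
$|\link(f)|\le\ell$ except with probability $e^{-\epsilon^2np_0^2/3}$. In that
case at least $n/2$ vertices lie outside $f\cup\link(f)$. Each of them,
independently, has no neighbor in $\link(f)$ with probability at least
\[
(1-p_0)^\ell=n^{-(1+\epsilon)(1-\epsilon)^3+o(1)}\ge n^{-1+\epsilon}.
\]
One such vertex prevents $f$ from being good. So $f$ is a good non-edge with
probability at most $e^{-\epsilon^2np_0^2/3}+e^{-n^\epsilon/2}=o(n^{-2})$, and a
union bound over $f$ finishes the proof.
\end{proof}

\section{Genericity of $\CFS$}\label{sec:cfs}

\begin{thm}\label{thm:cfs_upper}
If $p\ge3\sqrt{\log n/n}$ and $(1-p)n^2\to\infty$, then $\Gamma\in\G(n,p)$ is
a.a.s.\ in $\CFS$.
\end{thm}

By a \emph{matching} we mean a family of disjoint pairs of vertices; the pairs
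need not be edges. Call a matching $M$ \emph{thin} if $1\le|M|\le n/4$ and
$|\link(f)\setminus\supp M|\le8$ for all $f\in M$.

\begin{lem}\label{lem:thin}
If $p\ge3\sqrt{\log n/n}$, then a.a.s.\ $\Gamma\in\G(n,p)$ has no thin matching.
\end{lem}

\begin{proof}
Fix a matching $M$ with $k\le n/4$ pairs. The variables
$|\link(f)\setminus\supp M|$, for $f\in M$, depend on disjoint sets of potential
edges, so they are independent. Each is binomial with mean
$(n-2k)p^2\ge\frac92\log n$. By Lemma~\ref{lem:chernoff}(i) with
$\eta=\frac13$, each is at most $8$ with probability at most $n^{-3}$. The
expected number of thin matchings is therefore at most
$\sum_{k\ge1}n^{2k}n^{-3k}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cfs_upper}]
Theorem~\ref{thm:as_upper} and Lemma~\ref{lem:cover} deal with those $n$ for
which $p>n^{-3/10}$, so assume $p\le n^{-3/10}$. Let $\mathcal E$ be the event
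that $f_0=\{1,2\}$ is a non-edge, that there is no clique on $8$ vertices, and
that there is no thin matching. Since $p\to0$ and $n^8p^{28}\to0$,
Lemma~\ref{lem:thin} shows that $\mathcal E$ holds a.a.s.

For $v\notin f_0$, let $F_v$ be the component of $f_0$ in $D(\Gamma-v)$, or the
empty set if $f_0$ is an edge. Choose an inclusion-maximal matching
$M_v\subseteq F_v$ by a rule depending only on $\Gamma-v$. For each $f\in M_v$,
the set
\[
\link(f)\setminus(\supp M_v\cup\{v\})
\]
is a clique, because a non-edge inside it would belong to $F_v$ and could be
added to $M_v$. On $\mathcal E$ this clique has at most $7$ vertices, so
$|\link(f)\setminus\supp M_v|\le8$. But on $\mathcal E$ the matching $M_v$ is
non-empty and not thin. Hence $\mathcal E$ implies $|M_v|>n/4$ for all
$v\notin f_0$.

Given $\Gamma-v$, the events $v\in\link(f)$, for $f\in M_v$, are independent and
have probability $p^2$. Thus
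\[
\Pb\Bigl(|M_v|>n/4\ \text{ and }\ v\notin\bigcup_{f\in M_v}\link(f)\Bigr)
\le(1-p^2)^{n/4}\le n^{-9/4}.
\]
Summing over $v$, we find that a.a.s.\ $\mathcal E$ holds and every
$v\notin f_0$ lies in the link of a member of $M_v$. All the $M_v$ are contained
in the component $F$ of $f_0$ in $D(\Gamma)$. In particular $|F|\ge2$, so $f_0$
has a neighbor in $F$, whose link contains $f_0$. The links of the members of
$F$ therefore cover $V$, and $\Gamma\in\CFS$ by Lemma~\ref{lem:cover}.
\end{proof}

We finish with the lower bound, in which the counting step is that
of~\cite{FKR}.

\begin{thm}\label{thm:cfs_lower}
If $p\le1/(10\sqrt{n\log n})$, then $\Gamma\in\G(n,p)$ is a.a.s.\ not in $\CFS$.
\end{thm}

\begin{proof}
Suppose $\Gamma\in\CFS$, and let $F$ be as in Lemma~\ref{lem:cover}. Start with
a pair $S\in F$, and enlarge $S$ for as long as possible by adding a vertex with
at least two neighbors in $S$. If the final set contains some $f\in F$, then it
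contains $\link(f)$, and hence every neighbor of $f$ in $D(\Gamma)$. As $F$ is
connected, the final set contains all the links, so it is $V$.

Stopping after $k=\lceil\log n\rceil$ additions, we obtain $k+2$ vertices
spanning at least $2k$ edges. Since $\binom{k+2}2\le k^2$, the probability that
$\Gamma$ has such a set is at most
\[
n^2\binom nk\binom{k^2}{2k}p^{2k}
\le n^2\Bigl(\frac{en}k\Bigr)^k\Bigl(\frac{ekp}2\Bigr)^{2k}
=n^2\Bigl(\frac{e^3knp^2}4\Bigr)^k.
\]
Here $e^3knp^2/4\le(1+o(1))e^3/400<e^{-5/2}$, so this probability is at most
$n^{-1/2}$.
\end{proof}

\end{document}
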